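# Weak Localization in Multi-Quantum-Well Structures at Arbitrary Tunnel Coupling and Spin Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the weak localization magnetoconductivity of $N$ tunnel-coupled quantum wells in a classically weak perpendicular field, without the diffusion approximation. One formula covers all couplings, from sequential tunneling to minibands. The wells may have different levels, lifetimes and spin splittings, including splittings linear in momentum. For the Rashba splitting the formula is a single sum over matrices of order at most $4N$. We find that strong tunneling removes the antilocalization in mirror-symmetric Rashba structures. For the sequential model of Pikus and Pikus, we prove that the magnetoconductivity has at most one minimum and that tunneling never creates it. Contrary to their conclusion, tunneling can destroy the minimum, and we find the sharp range of spin relaxation rates where this occurs.

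---

The interference of electron waves on time-reversed paths gives rise to a low-field magnetoconductivity, from which phase and spin relaxation times are extracted [1]. For a single quantum well the theory now includes the spin splitting linear in momentum [2], short paths and nonbackscattering processes [3,4], and both of these together [5,6].

Less is known about coupled wells. Superlattices were studied in Ref. [7]. Pikus and Pikus [8] solved the problem of $N$ identical wells with rare tunneling, in the diffusion approximation and with one spin relaxation time. They concluded from calculated curves that tunneling does not affect the presence of a minimum in the magnetoconductivity. Two unequal diffusive channels were treated in Ref. [9].

Two further works are closest to ours, and both neglect spin splitting. Raichev and Vasilopoulos [10] solved the double well for weak and for coherent tunneling, in the diffusion approximation. Averkiev *et al.* [11] covered all classically weak fields, for subbands separated by much more than their broadening. Nondiffusive double layers have also been simulated [12]. To our knowledge, no theory treats partially coherent tunneling, spin precession and short paths together.

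Here we construct such a theory by extending the real-space method of Refs. [3–5]. The main difficulty is that the matrices describing tunneling, scattering and precession do not commute. The mean free path at the current vertices then has to be replaced by an operator.

We set $\hbar=c=1$ and take the Hamiltonian

$$
\mathcal H=\frac{p^2}{2m}+h(\mathbf n)+\sum_i\Pi_iV_i(\mathbf r),\qquad
h(\mathbf n)=h_0+\sum_i\Pi_i\,\boldsymbol\sigma\cdot\boldsymbol\Omega_i(\mathbf n). \tag{1}
$$

Here $\Pi_i$ projects on well $i$, $\mathbf n=(\cos\theta,\sin\theta)$ is the direction of the momentum, and $\boldsymbol\Omega_i(\mathbf n)$ is any odd function. The real symmetric matrix $h_0$ contains the levels $\epsilon_i$ and the tunneling amplitudes $T_{ij}$. As in Ref. [10], the disorder is short-ranged and independent in different wells. We take it to be Gaussian, with

$$
\langle V_i(\mathbf r)V_j(\mathbf r')\rangle=\frac{\gamma_i}{m}\,\delta_{ij}\,\delta(\mathbf r-\mathbf r'),\qquad \gamma_i=\frac1{\tau_i},\qquad \Gamma=\sum_i\gamma_i\Pi_i .
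$$

We work to leading order as $\epsilon_F\to\infty$, at fixed $h$, $\Gamma$, Fermi velocity $v$ and magnetic length $l_B=(eB)^{-1/2}$. Thus all the wells have the same $v$, but $T_{ij}\tau_i$, $\Omega_i\tau_i$ and $v\tau_i/l_B$ are arbitrary. Dephasing is described by a time $\tau_\varphi\gg\tau_i$, and the Zeeman splitting is neglected.

For any matrix $K$ with spectrum in the lower half-plane, $\int d\xi\,(-\xi-K)^{-1}=-i\pi$. The Born self-energy is therefore $-i\Gamma/2$ at any coupling, and

$$
G^R=(-\xi-K)^{-1},\qquad K(\mathbf n)=h(\mathbf n)-\tfrac i2\Gamma,\qquad \xi=\frac{p^2}{2m}-\epsilon_F .
$$

For a displacement $\boldsymbol\rho=vt\,\mathbf n$ with $k_F\rho\gg1$, stationary phase gives

$$
G^R(\boldsymbol\rho)=g_0U,\qquad G^A(\boldsymbol\rho)=g_0^*\tilde U,\qquad
U=e^{-iK(\mathbf n)t},\qquad \tilde U=e^{iK^\dagger(-\mathbf n)t}, \tag{2}
$$

where $g_0=-m(2\pi k_F\rho)^{-1/2}e^{ik_F\rho+i\pi/4}$. The stationary momentum points along $\mathbf n$ in $G^R$ and along $-\mathbf n$ in $G^A$.

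The magnetic field multiplies both functions by the same phase. Their product acts as the translation $e^{-i\boldsymbol\rho\cdot\mathbf q}$ of a particle of charge $2e$, with $q_x+iq_y=2a/l_B$ and $[a,a^\dagger]=1$. For two $2N\times2N$ matrix functions of $\mathbf n$ and $t$ we accordingly define

$$
(Y|\tilde Y)_{ij}=\sqrt{\gamma_i\gamma_j}\int_0^\infty\! dt\,e^{-t/\tau_\varphi}\int\frac{d\theta}{2\pi}\;Y_{ij}\otimes\tilde Y_{ij}\;e^{-ivt\,\mathbf n\cdot\mathbf q}. \tag{3}
$$

The tensor product refers to the spins of the two waves, whose total spin we denote by $\mathbf S$. There is only one pair of well indices, because both waves meet each impurity in the same well. One step of the Cooperon ladder and the sum of the ladder are

$$
P=(U|\tilde U),\qquad R=(1-P)^{-1}. \tag{4}
$$

Differentiating $UU^\dagger$ and $U^\dagger U$ with respect to $t$ gives the sum rules

$$
\int_0^\infty U\Gamma U^\dagger dt=\int_0^\infty U^\dagger\Gamma U\,dt=1, \tag{5}
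$$

and likewise for $\tilde U$. Together with the Cauchy–Schwarz inequality they imply $\|P\|<1$ at finite $\tau_\varphi$, so the ladder converges.

We next find the current vertices in the Kubo formula $\sigma_{xx}=(e^2/2\pi)\,\mathrm{Tr}\langle v_xG^Rv_xG^A\rangle$, taken per unit area. The dressed velocities $\mathbf u$ and $\mathbf u'$ enter through $\mathbf J=G^A\mathbf uG^R$ and $\mathbf J'=G^R\mathbf u'G^A$. We seek these in the form

$$
\mathbf J=i(\boldsymbol\Lambda G^R-G^A\boldsymbol\Lambda),\qquad
\mathbf J'=i(G^R\boldsymbol\Lambda'-\boldsymbol\Lambda'G^A). \tag{6}
$$

Multiplication by the inverse Green's functions gives $\mathbf u=i(\boldsymbol\Lambda K-K^\dagger\boldsymbol\Lambda)$. The momentum integral of $\mathbf J$ is $m\langle\boldsymbol\Lambda\rangle$, where the brackets now denote the angular average. The ladder equation for $\mathbf u$ thus becomes

$$
-i[h,\boldsymbol\Lambda]+\tfrac12\{\Gamma,\boldsymbol\Lambda\}-\sum_i\gamma_i\Pi_i\langle\boldsymbol\Lambda\rangle\Pi_i=v\mathbf n . \tag{7}
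$$

The equation for $\boldsymbol\Lambda'$ has the opposite sign of the commutator.

Equation (7) reduces to a finite linear system for the averages $\langle\boldsymbol\Lambda_{ii}\rangle$, and it is always solvable. Indeed, the real part of its quadratic form is

$$
\sum_{ij}\tfrac12(\gamma_i+\gamma_j)\langle\|\Lambda_{ij}\|^2\rangle-\sum_i\gamma_i\|\langle\Lambda_{ii}\rangle\|^2 .
$$

Hence the zero modes of the equation and of its adjoint are diagonal in the wells and independent of $\mathbf n$, and so are orthogonal to $v\mathbf n$.

Two cases are explicit. For equal lifetimes and any $\boldsymbol\Omega_i$, we have $\boldsymbol\Lambda=\boldsymbol\Lambda'=l\mathbf n$ with $l=v\tau$. For equal $\boldsymbol\Omega_i$ and any lifetimes,

$$
\boldsymbol\Lambda=v\lambda\,\mathbf n,\qquad\boldsymbol\Lambda'=v\lambda^*\mathbf n,\qquad\lambda=\int_0^\infty U^\dagger U\,dt . \tag{8}
$$

The field dependence of the conductivity comes from the maximally crossed diagrams and their two partners with one additional impurity line [3,4,11]. The other diagrams of the same order carry no magnetic flux and add only a constant, which we omit.

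Let the labels $0,1,\dots,r$ stand for the positions and wells of the impurities, and put $C^{R,A}=G^{R,A}(r,r-1)\cdots G^{R,A}(2,1)$. Apart from the impurity lines, the three diagrams are the spin traces

$$
\begin{aligned}
&\mathrm{tr}\,[\mathbf J(1,r)\,C^R\,\mathbf J'(1,r)\,C^A], && r\ge3,\\
&\mathrm{tr}\,[\mathbf J(0,r)\,C^R\,\mathbf J'(1,0)\,G^A(0,r)\,C^A\,G^A(1,0)], && r\ge2,\\
&\mathrm{tr}\,[\mathbf J(1,0)\,G^R(0,r)\,C^R\,G^R(1,0)\,\mathbf J'(0,r)\,C^A], && r\ge2 .
\end{aligned} \tag{9}
$$

We insert Eq. (6) and keep the terms with one $G^R$ and one $G^A$ on every segment, since the others oscillate as $e^{\pm2ik_F\rho}$. The first line leaves two terms, each with coefficient $i(-i)=1$. Each of the other lines leaves one term, with coefficient $(\pm i)^2=-1$.

We then use $\mathrm{tr}(AB)=\mathrm{tr}\,X(A\otimes B)$, where $X$ exchanges the two spins and equals $1$ on the triplet and $-1$ on the singlet. Summation over $r$ gives our main result for $\Delta\sigma=(\Delta\sigma_{xx}+\Delta\sigma_{yy})/2$:

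$$
\Delta\sigma(B)=\frac{e^2}{4\pi^2l_B^2}\,\mathrm{Tr}\,X\mathcal K, \tag{10}
$$

$$
\begin{aligned}
\mathcal K={}&(\boldsymbol\Lambda U|\tilde{\boldsymbol\Lambda}'\tilde U)\,P^2R+P^2R\,(U\boldsymbol\Lambda'|\tilde U\tilde{\boldsymbol\Lambda})\\
&-(\boldsymbol\Lambda U|\tilde U)\,PR\,(U\boldsymbol\Lambda'|\tilde U)-(U|\tilde{\boldsymbol\Lambda}'\tilde U)\,PR\,(U|\tilde U\tilde{\boldsymbol\Lambda}).
\end{aligned} \tag{11}
$$

A tilde on $\boldsymbol\Lambda$ or $\boldsymbol\Lambda'$ means that its argument is $-\mathbf n$, and the two vectors in each term form a scalar product. The trace runs over the wells, the two spins and the Landau number $\nu=a^\dagger a$. The degeneracy $1/\pi l_B^2$ is included in the prefactor. At $B=0$ one replaces $(\pi l_B^2)^{-1}\sum_\nu$ by $\int d^2q/(2\pi)^2$.

If a zero mode of Eq. (7) is substituted for $\boldsymbol\Lambda$ or $\boldsymbol\Lambda'$, the four terms cancel in pairs under the trace. The result is therefore independent of the choice of solution. For the unit matrix this cancellation expresses particle conservation.

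For equal lifetimes Eq. (10) simplifies to

$$
\Delta\sigma=-\frac{e^2l^2}{2\pi^2l_B^2}\,\mathrm{Tr}\,X\left(P^3R+\mathbf Q\cdot PR\,\mathbf Q\right),\qquad \mathbf Q=(\mathbf nU|\tilde U). \tag{12}
$$

To evaluate the trace we write

$$
e^{-ivt\,\mathbf n\cdot\mathbf q}=e^{i\theta\nu}e^{-ix(a+a^\dagger)}e^{-i\theta\nu},\qquad x=vt/l_B .
$$

The middle factor has the matrix elements

$$
d_{\nu+j,\nu}=d_{\nu,\nu+j}=(-ix)^j\sqrt{\frac{\nu!}{(\nu+j)!}}\;e^{-x^2/2}L_\nu^j(x^2), \tag{13}
$$

where $L_\nu^j$ are Laguerre polynomials.

Suppose that $h(\theta)=Oh(0)O^\dagger$ with $O=e^{-iw\theta\sigma_z/2}$. This covers the Rashba term ($w=1$), the linear Dresselhaus term ($w=-1$) and the third harmonic ($w=3$), each with arbitrary strengths and signs in the different wells. By averaging a solution of Eq. (7) over rotations, we can choose $\Lambda_\pm=\Lambda_x\pm i\Lambda_y$ to satisfy $\Lambda_\pm(\theta)=e^{\pm i\theta}O\Lambda_\pm(0)O^\dagger$, and similarly for $\Lambda'_\pm$.

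The angular integral in Eq. (3) now gives a selection rule for

$$
M=\nu-wS_z .
$$

The operator $P$ conserves $M$, and each factor $\Lambda_\pm$ or $\Lambda'_\pm$ changes it by $\mp1$. The allowed matrix elements are

$$
\langle\nu'|(Y|\tilde Y)_{ij}|\nu\rangle=\sqrt{\gamma_i\gamma_j}\int_0^\infty dt\,e^{-t/\tau_\varphi}\,d_{\nu'\nu}(vt/l_B)\,\big[Y_{ij}\otimes\tilde Y_{ij}\big]_{\theta=0}. \tag{14}
$$

Equation (10) is thus a single sum over $M$ of traces of matrices of order at most $4N$, with no cutoff. For a mixture of harmonics Eq. (10) still holds, but the blocks are coupled.

The well indices can be eliminated in some cases. If $\tau_i$ and $\boldsymbol\Omega_i$ are the same in all wells, the integrands of $P$ and $\mathbf Q$ are those of one well multiplied by

$$
\mathcal M_{ij}(t)=\big|(e^{-ih_0t})_{ij}\big|^2 .
$$

For a double well the eigenvectors of $\mathcal M$ do not depend on $t$, and its eigenvalues are

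$$
\mu_+=1,\qquad\mu_-=1-\frac{8T^2}{\omega^2}\sin^2\frac{\omega t}{2},\qquad\omega^2=(\epsilon_1-\epsilon_2)^2+4T^2 . \tag{15}
$$

For an infinite periodic structure $\mathcal M_{ij}=J_{i-j}^2(2Tt)$. The addition theorem for Bessel functions gives the eigenvalues

$$
\mu_k=J_0\!\left(4Tt\sin\frac k2\right),\qquad|k|\le\pi . \tag{16}
$$

In both cases $\Delta\sigma$ is a sum over modes of the single-well expression of Ref. [5], with $\mu_k(t)$ inserted in every time integral. For example, without spin splitting

$$
\Delta\sigma=-\frac{e^2l^2}{\pi^2l_B^2}\sum_{k,\nu}\left[\frac{P_\nu^3}{1-P_\nu}-\frac{Q_\nu^2}{2}\left(\frac{P_\nu}{1-P_\nu}+\frac{P_{\nu+1}}{1-P_{\nu+1}}\right)\right], \tag{17}
$$

$$
\{P_\nu,\;Q_\nu\}=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau-t/\tau_\varphi}\,\mu_k(t)\,\{d_{\nu\nu},\;i\,d_{\nu+1,\nu}\}.
$$

For the superlattice $\sum_k\to N\int dk/2\pi$. One mode with $\mu=1$ reproduces Refs. [3,4].

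Let $\delta\sigma(B)=\Delta\sigma(B)-\Delta\sigma(0)$. For equal lifetimes and no spin splitting, any $h_0$ gives

$$
0\le\delta\sigma(B)\le N\,\delta\sigma_{\text{one well}}(B). \tag{18}
$$

To see this, expand Eq. (12) in closed polygons and pair each with its mirror image. A polygon with magnetic phase $\phi$ enters $\delta\sigma$ with the nonnegative factor $(1+\mathbf n_{\rm first}\cdot\mathbf n_{\rm last})(1-\cos\phi)$. Its weight is multiplied by the trace of a product of the stochastic matrices $\mathcal M$, which lies between $0$ and $N$. Without spin splitting, the suppression by tunneling found in Ref. [8] therefore holds at every coupling and field.

We now consider limiting cases, starting with two that check Eq. (10).

First let the tunneling be rare and the motion diffusive: $T_{ij}\tau_i$, $\Omega_i\tau_i$, $v\tau_i/l_B\ll1$. We expand $P$ to second order and fix its diagonal tunneling terms by Eq. (5). This gives $1-P=\Gamma^{-1/2}L\Gamma^{-1/2}$, where

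$$
L_{ij}=\delta_{ij}\left[\frac1{\tau_\varphi}+\tau_i\big\langle(v\mathbf n\cdot\mathbf q+2\mathbf S\cdot\boldsymbol\Omega_i)^2\big\rangle\right]+\mathcal T_{ij}. \tag{19}
$$

The matrix $\mathcal T$ has zero row sums and off-diagonal elements $-1/\tau_{ij}$, with

$$
\frac1{\tau_{ij}}=\frac{T_{ij}^2(\gamma_i+\gamma_j)}{(\epsilon_i-\epsilon_j)^2+(\gamma_i+\gamma_j)^2/4}.
$$

Only the first line of Eq. (11) is singular, and $\boldsymbol\Lambda\simeq v\mathbf n\Gamma^{-1}$. Hence $\Delta\sigma=-(e^2/\pi^2l_B^2)\,\mathrm{Tr}\,X\hat DL^{-1}$, where $\hat D$ is diagonal with elements $D_i=v^2\tau_i/2$.

For the third harmonic the cross term in Eq. (19) vanishes, and the spin term is $(S_x^2+S_y^2)/\tau_{{\rm SO},i}$ with $1/\tau_{{\rm SO},i}=2\Omega_i^2\tau_i$. The sum over $\nu$ then gives

$$
\delta\sigma=\frac{e^2}{4\pi^2}\,\mathrm{Tr}\left[2F(\hat H+\hat H_{\rm SO})+F(\hat H+2\hat H_{\rm SO})-F(\hat H)\right]. \tag{20}
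$$

Here $F(H)=\Psi(\frac12+H/B)-\ln(H/B)$, $\Psi$ is the digamma function, and

$$
\hat H=\frac1{4e}\hat D^{-1/2}(\tau_\varphi^{-1}+\mathcal T)\hat D^{-1/2},\qquad\hat H_{\rm SO}=\mathrm{diag}\,\frac1{4eD_i\tau_{{\rm SO},i}} .
$$

This is the $N$-well form of the two-channel formulas [9,10]. For identical wells it solves the Cooperon equations of Ref. [8].

Second, let $\boldsymbol\Omega_i=0$ and the lifetimes be unequal, and let the tunneling rates exceed $1/\tau_\varphi$ and $D_i/l_B^2$. By Eq. (5), the slow mode of $P$ has the components $(\gamma_i/\mathrm{Tr}\,\Gamma)^{1/2}$, with traces here taken over the wells only. The identity $\mathrm{Tr}\,\Gamma U\Gamma U^\dagger=\partial_t^2\,\mathrm{Tr}\,UU^\dagger$ gives, for this mode,

$$
1-P=\frac{N}{\mathrm{Tr}\,\Gamma}\left(Dq^2+\frac1{\tau_\varphi}\right),\qquad D=\frac{v^2\,\mathrm{Tr}\,\lambda}{2N}. \tag{21}
$$

Each vertex factor in the first line of Eq. (11) equals $-v^2\,\mathrm{Tr}\,\Gamma\lambda^2/\mathrm{Tr}\,\Gamma$, and Eq. (7) implies $\mathrm{Tr}\,\Gamma\lambda^2=\mathrm{Tr}\,\lambda$. Thus $\mathcal K=-4D/(Dq^2+\tau_\varphi^{-1})$, which yields the universal coefficient $e^2/2\pi^2$ of the logarithm. For $N=2$, Eq. (21) reproduces the tunneling-dependent diffusion coefficient in Eq. (34) of Ref. [10].

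Short paths make the approach to this single-channel behavior slow. Take a symmetric double well without spin splitting, for which $\mu_-=\cos2Tt$, and put $\beta=2T\tau\gg1$. At $B=0$, with $q$ in units of $1/l$, the antisymmetric mode has

$$
P=\mathrm{Re}\,\frac1{\sqrt{(1-i\beta)^2+q^2}},\qquad
Q=\frac1q\,\mathrm{Re}\left[1-\frac{1-i\beta}{\sqrt{(1-i\beta)^2+q^2}}\right].
$$

It contributes $\Delta\sigma_-=-(e^2/2\pi^2)\int q\,dq\,P(P^2-Q^2)/(1-P)$.

The integral is dominated by $q=\beta+y$ with $y\sim1$, that is, by the difference of the two Fermi wave vectors. There

$$
P(P^2-Q^2)\simeq(2\beta)^{-3/2}\,\mathrm{Re}f\;\mathrm{Re}f^2,\qquad f=(y-i)^{-1/2}.
$$

Contour integration gives $\int f^3dy=0$ and $\mathrm{Re}\int f^2f^*dy=\pi$. Therefore

$$
\Delta\sigma_-(0)\simeq-\frac{e^2}{2\pi^2}\,\frac{\pi}{8\sqrt{T\tau}} . \tag{22}
$$

This term is absent both in the diffusion approximation [10] and in the limit of well separated subbands [11].

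Tunneling has a stronger effect when the Rashba fields of the wells differ. Take equal lifetimes and $\boldsymbol\Omega_i=\Omega_i\hat{\mathbf e}$, with $\hat{\mathbf e}=(\sin\theta,-\cos\theta)$. Let $W=\mathrm{diag}\,\Omega_i$ and $\bar\Omega=\mathrm{Tr}\,W/N$. We assume that $(\Omega_i\tau)^2$, $(l/l_B)^2$ and $\tau/\tau_\varphi$ are small compared with the gap between the uniform mode of $P$ and the other modes. The product $T\tau$ is otherwise arbitrary.

Terms of first order in $\mathbf q$ and $W$ vanish on angular averaging, so it suffices to project $P$ on the uniform mode. For spin projections $\zeta,\zeta'=\pm1$ on $\hat{\mathbf e}$, the projected integrand contains

$$
N^{-1}\,\mathrm{Tr}\;e^{-i(h_0+\zeta W)t}\,e^{i(h_0-\zeta'W)t}.
$$

This equals $1$ for $\zeta'=-\zeta$. For $\zeta'=\zeta$ it is, to second order,

$$
1-2i\zeta\bar\Omega t-\frac4N\sum_{ab}|W_{ab}|^2\,\frac{1-\cos\omega_{ab}t}{\omega_{ab}^2},
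$$

where $a,b$ label the eigenstates of $h_0$ and $\omega_{ab}$ are their energy differences. Integration over $t$ and $\theta$ gives

$$
\frac{1-P}{\tau}=\frac1{\tau_\varphi}+\tau\big\langle(v\mathbf n\cdot\mathbf q+2\bar\Omega\,\mathbf S\cdot\hat{\mathbf e})^2\big\rangle+\frac{S_x^2+S_y^2}{\tau_*},
$$

$$
\frac1{\tau_*}=\frac{2\tau}{N}\sum_{ab}\frac{|(W-\bar\Omega)_{ab}|^2}{1+\omega_{ab}^2\tau^2}. \tag{23}
$$

This is the single-well Cooperon of Ref. [2], with $\bar\Omega$ as the linear term and $1/\tau_*$ in place of the cubic one. Rates of similar form are known in the theory of spin relaxation [13].

In a mirror-symmetric chain $W$ is odd under reflection, while the eigenstates of $h_0$ are nondegenerate and have definite parity. Hence $\bar\Omega=W_{aa}=0$. Although the splitting is purely linear, $\delta\sigma$ is then given by Eq. (20) for one well with $\tau_{\rm SO}=\tau_*$. Moreover, $1/\tau_*$ vanishes as the subband splittings grow. For the double well,

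$$
\frac1{\tau_*}=\frac{2\Omega^2\tau}{1+4T^2\tau^2}. \tag{24}
$$

Coherent tunneling thus removes the antilocalization. Equation (24) also makes $T$ measurable when $\tau_{12}\ll\tau_\varphi$, where the low-field curves of Ref. [8] no longer depend on it.

We finally settle the question of the minimum in the model of Ref. [8], which is Eq. (20) for an open chain of identical wells. We measure fields in units of $H_\varphi=1/4eD\tau_\varphi$ and put

$$
s=\frac{H_{\rm SO}}{H_\varphi}=\frac{\tau_\varphi}{\tau_{\rm SO}}>0,\qquad\eta=\frac{\tau_\varphi}{\tau_{12}} .
$$

The eigenvalues of $\hat H$ are $H_k=1+4\eta\sin^2(\pi k/2N)$, with $k=0,\dots,N-1$. The integral representation

$$
F(H)=\int_0^\infty\frac{dx}x\,e^{-Hx}\left[1-\frac{Bx/2}{\sinh(Bx/2)}\right]
$$

gives

$$
B\frac{d\,\delta\sigma}{dB}=\frac{Ne^2}{4\pi^2}\int_0^\infty\frac{dx}{x}\,\kappa(Bx/2)\,Z(x)\,\chi(x), \tag{25}
$$

where

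$$
\kappa(u)=\frac{u\,(u\coth u-1)}{\sinh u},\qquad Z=\frac1N\sum_ke^{-H_kx},\qquad\chi=2e^{-sx}+e^{-2sx}-1 .
$$

The function $\chi$ changes sign once, from positive to negative, at a point $x_0$. We exploit this by the variation-diminishing argument of the theory of total positivity [14]. With $z=2u$,

$$
\frac{u\kappa'}{\kappa}=1-u\coth u+\frac{z\sinh z-z^2}{z\sinh z-2\cosh z+2}=2-u\coth u+\frac1{\bar\jmath-1}. \tag{26}
$$

Here $\bar\jmath$ is the mean of the integers $j\ge2$ with weights $z^{2j}/(2j)!$. It increases with $z$, because $z\,d\bar\jmath/dz$ is twice the variance. So $u\kappa'/\kappa$ strictly decreases.

It follows that $\kappa(Bx/2)/\kappa(Bx_0/2)$ increases with $B$ for $x<x_0$ and decreases for $x>x_0$. Therefore

$$
A(B)=\int_0^\infty\frac{dx}{x}\,\frac{\kappa(Bx/2)}{\kappa(Bx_0/2)}\,Z\chi, \tag{27}
$$

which has the sign of $d\,\delta\sigma/dB$, is strictly increasing. By monotone convergence, $A(\infty)=+\infty$ and $A(0)=\Phi/x_0^2$, where

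$$
\Phi=\frac1N\sum_k\left[\frac2{(H_k+s)^2}+\frac1{(H_k+2s)^2}-\frac1{H_k^2}\right]. \tag{28}
$$

*For $B>0$, the magnetoconductivity thus increases monotonically if $\Phi\ge0$, and has exactly one extremum, a minimum, if $\Phi<0$.* Since $\Phi$ decreases with $s$ from a positive to a negative value, the minimum exists precisely above a threshold $s_c(N,\eta)$. Without tunneling the threshold is the root of

$$
\frac2{(1+s_0)^2}+\frac1{(1+2s_0)^2}=1,\qquad s_0\approx0.591 . \tag{29}
$$

The threshold does depend on tunneling. For $s=2/3$, uncoupled wells have $\Phi=-118/1225$ and show a minimum. Two wells with $\eta=1/2$ have $H_k=1,2$, so

$$
2\Phi=-\frac{118}{1225}+\frac{97}{800}>0,
$$

and there is no minimum. This is a counterexample to the conclusion of Ref. [8].

To find the full range of $s_c$, compare two structures $a$ and $b$ for which $Z_b/Z_a$ decreases with $x$. With $c=Z_b(x_0)/Z_a(x_0)$ we have $(Z_b-cZ_a)\chi\ge0$, and so $A_b\ge cA_a$. A minimum in structure $b$ then implies a minimum in structure $a$, at a field at least as high.

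For uncoupled wells $Z=e^{-x}$, and $e^xZ$ decreases for any coupled chain. Relative to uncoupled wells, tunneling can therefore only lower the field of the minimum or remove it.

For the opposite bound we use the infinite chain, where $Z_\infty=e^{-x-y}I_0(y)$ and $y=2\eta x$. The Fourier series of $e^{y\cos\vartheta}$ gives

$$
\frac{Z}{Z_\infty}=1+2\sum_{j\ge1}\frac{I_{2Nj}(y)}{I_0(y)}+\frac{\sinh y}{NI_0(y)} . \tag{30}
$$

The ratios $I_n/I_0$ increase, because $[y(I_n'I_0-I_nI_0')]'=n^2I_nI_0/y>0$. The last term increases, because $\coth y>1>I_1/I_0$. Hence $Z_\infty/Z$ decreases, and

$$
s_0\le s_c(N,\eta)\le s_c(\infty,\eta)\le s_1\equiv\sup_\eta s_c(\infty,\eta). \tag{31}
$$

Both ends are sharp, since $s_c\to s_0$ as $\eta\to0$, and $s_c(N,\eta)\to s_c(\infty,\eta)$ as $N\to\infty$.

It remains to locate $s_1$. For the infinite chain,

$$
\Phi=2g(1+s)+g(1+2s)-g(1),\qquad g(z)=\frac{z+2\eta}{[z(z+4\eta)]^{3/2}} .
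$$

At $\eta=2$ and $s=0.9$ this is $0.14464+0.04089-0.18519>0$, so $s_1>0.9$. On the other hand, minimization over $z/\eta$ gives

$$
-\frac{zg'}{g}=2-\frac{6\eta}{z+4\eta}+\frac{2\eta}{z+2\eta}\ge2\sqrt3-2\equiv\alpha .
$$

Consequently $\Phi/g(1)\le2(1+s)^{-\alpha}+(1+2s)^{-\alpha}-1$ for every $\eta$. At $s=0.905$ the right side is $0.7785+0.2203-1<0$. Thus

$$
0.900<s_1<0.905 . \tag{32}
$$

*There is no minimum for $s\le s_0$, and there is exactly one for $s>s_1$, whatever $N$ and $\tau_{12}$ are. For every $s$ strictly between these values, uncoupled wells have a minimum, and tunneling removes it for suitable finite $N$ and $\tau_{12}$.* The values $s=1/2$, $2$ and $3$ plotted in Ref. [8] all lie outside this interval.

For unequal wells tunneling can also create a minimum. Take two wells with the same $D$, and with $H_{\rm SO}=0$ and $2s$, where $s>s_0$. At $\eta=0$, Eq. (20) is proportional to $F(1)+2F(1+2s)+F(1+4s)$, which increases with $B$. As $\eta\to\infty$ it tends to the curve of one well with $H_{\rm SO}=s$, which has a minimum.

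In conclusion, Eqs. (10) and (11) give the weak localization magnetoconductivity of any number of unequal wells. They hold at arbitrary ratios of the tunneling amplitude and spin splitting to the scattering rate, and in all classically weak perpendicular fields. They require short-range disorder, uncorrelated between the wells, and splittings small compared with the Fermi energy. In symmetric Rashba structures coherent tunneling suppresses spin relaxation, and with it the antilocalization. For identical, sequentially coupled wells with one spin relaxation time, tunneling decides whether a minimum is present when $H_{\rm SO}/H_\varphi$ lies between $s_0\approx0.59$ and $s_1\approx0.90$, and only then.

---

**References**

[1] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980); B. L. Altshuler, A. G. Aronov, A. I. Larkin, and D. E. Khmelnitskii, Sov. Phys. JETP **54**, 411 (1981).

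[2] S. V. Iordanskii, Yu. B. Lyanda-Geller, and G. E. Pikus, JETP Lett. **60**, 206 (1994).

[3] V. M. Gasparian and A. Yu. Zyuzin, Fiz. Tverd. Tela **27**, 1662 (1985).

[4] A. P. Dmitriev, V. Yu. Kachorovskii, and I. V. Gornyi, Phys. Rev. B **56**, 9910 (1997).

[5] L. E. Golub, Phys. Rev. B **71**, 235310 (2005); M. M. Glazov and L. E. Golub, Semiconductors **40**, 1209 (2006).

[6] A. Hijano, S. Ilić, and F. S. Bergeret, arXiv:2311.01148. These authors anticipate extensions to internal degrees of freedom other than spin.

[7] W. Szott, C. Jedrzejek, and W. P. Kirk, Phys. Rev. B **40**, 1790 (1989); N. Dupuis and G. Montambaux, Phys. Rev. B **46**, 9603 (1992), where the Cooperon kernel is also examined beyond the diffusion approximation; C. Mauz, A. Rosch, and P. Wölfle, Phys. Rev. B **56**, 10953 (1997).

[8] F. G. Pikus and G. E. Pikus, arXiv:cond-mat/9710179.

[9] G. Bergmann, Phys. Rev. B **39**, 11280 (1989); N. S. Averkiev, L. E. Golub, and G. E. Pikus, Semiconductors **32**, 1087 (1998); I. Garate and L. Glazman, Phys. Rev. B **86**, 035422 (2012).

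[10] O. E. Raichev and P. Vasilopoulos, J. Phys.: Condens. Matter **12**, 589 (2000); arXiv:cond-mat/9912169.

[11] N. S. Averkiev, L. E. Golub, S. A. Tarasenko, and M. Willander, arXiv:cond-mat/0106130. That work allows different Fermi velocities in the subbands, which we do not.

[12] G. M. Minkov *et al.*, arXiv:cond-mat/0003168.

[13] M. M. Glazov, E. Ya. Sherman, and V. K. Dugaev, Physica E **42**, 2157 (2010); P. Boross, B. Dóra, A. Kiss, and F. Simon, Sci. Rep. **3**, 3233 (2013).

[14] S. Karlin, *Total Positivity* (Stanford University Press, Stanford, 1968).
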